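\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\normal}{\operatorname{N}}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}
\title{Exact long time behavior of high-dimensional\\ regime switching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar Ornstein-Uhlenbeck process in a Markovian environment is stable or unstable according to the sign of its expected drift. For matrix valued drifts this role passes to a Lyapunov exponent, for which no general formula is available. We determine the exponent in the limit of large dimension. If finitely many drift matrices converge strongly to operators satisfying a freeness and a rapid decay condition, then the top Lyapunov exponent and all positive moment exponents converge to those of the limit. Thus the limits of long time and large dimension commute, which may fail without switching. The matrices may be deterministic and non-normal, and no rate of convergence is required. We obtain the threshold between ergodicity and transience, the limiting stationary law and its tail index, and fluctuation limits in the unstable and critical regimes. Applications are a May-Wigner stability criterion under switching, valid also for sparse interactions, and the exact rate of consensus on switching random regular graphs.
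\end{abstract}

\section{Introduction}

Regime switching models describe systems whose coefficients are set by a randomly changing environment. They are standard tools in finance, control, ecology and epidemiology; see the monographs \cite{MY,YZ}. In these applications many components usually interact, and the first question is whether the system is stable. Lyapunov functions give sufficient conditions in great generality. Exact answers are rare and mostly confined to dimension one.

The best understood example is the scalar equation $dY_t=-a(X_t)Y_tdt+b(X_t)dW_t$, where $X$ is a Markov chain with stationary distribution $\pi$. Its stationary tails were found in \cite{SY,BGM}. Lindskog and Pal Majumder \cite{LP} represented the stationary law as a scale mixture of Gaussians when $E_\pi a>0$. They also obtained normal and half-normal limits for $\log|Y_t|$ when $E_\pi a<0$ and $E_\pi a=0$. They left the stability conditions for matrix valued coefficients open (Remark 3.6 of the arXiv version). Already in the plane, switching between stable matrices can produce an unstable system \cite{BLMZ,LMR}.

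The object of study in this paper is the $\R^n$-valued process
\begin{equation}\label{model}
dY_t=-A_n(X_t)Y_t\,dt+B_n(X_t)\,dW_t
\end{equation}
for large $n$. The chain $X$ has a fixed finite state space $S$ and is independent of the $n$-dimensional Brownian motion $W$. The matrices $A_n(i)$, $i\in S$, are chosen once, and the same matrix is used at every visit to regime $i$. With a single regime and a random drift matrix this is the setting of May's question whether a large complex system will be stable \cite{May}.

Stability of \eqref{model} is governed by the top Lyapunov exponent $\lambda_n$ of the noiseless equation. On a fixed time interval, free probability describes the limit $n\to\infty$, and the limiting system has a growth rate $\lambda$. But $\lambda_n$ is defined by letting $t\to\infty$ first, and the order matters. With a single regime, $\lambda_n$ is the largest real part of an eigenvalue. It need not converge to $\lambda$ even if the norm and the normalized trace of every polynomial in $A_n,A_n^*$ converge (Remark \ref{counter}). This instability is the reason why non-Hermitian random matrix theory needs model specific estimates, such as the least singular value bounds in \cite{Han}.

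Our main result, Theorem \ref{T1}, is that switching between asymptotically free regimes removes the instability. Convergence of norms and traces, known as strong convergence, then implies $\lambda_n\to\lambda$. The additional hypotheses concern only the limiting operators. Hence the theorem applies at once to Wigner, Ginibre, elliptic and sparse matrices and to random regular graphs. The inequality $\limsup\lambda_n\le\lambda$ is elementary. The substance is the reverse inequality, which requires that a trajectory cannot settle into slowly growing directions, however long it runs. Theorems \ref{T2} and \ref{T3} then give high-dimensional counterparts of the three limit theorems in \cite{LP}. For May's model the threshold is the growth rate of a scalar linear integral equation, and it lies strictly below the average of the thresholds of the individual regimes.

Several earlier works treat large systems with time dependent interactions. In \cite{CN,IS} the matrices are resampled independently in time, and rotational invariance makes the exponents computable. Exponents of the limiting operators are studied in \cite{Kar,BHL}. The limit $n\to\infty$ on a fixed time interval is identified for matrices with independent entries in \cite{MLS,CT}. Closest in aim is the work of Ferraro et al.\ \cite{Fer}, who derive a threshold for continuously refreshed Gaussian interactions by dynamical mean-field theory, taking $n\to\infty$ first. None of these works controls $\lambda_n$ for a fixed finite family of matrices.

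Some ideas in the proof have a history. That every vector grows at the top rate under irreducibility is due, in fixed dimension, to Furstenberg and Kifer \cite{FK}; we need a quantitative form that is uniform in the dimension. Averaging over conjugates goes back to Powers \cite{Pow}. Amrutam, Jekel and Wasilewski \cite{AJW} derive such averaging from a spectral gap and rapid decay. We use this principle, but must work without unitaries or adjoints, since the dynamics does not supply them. The dyadic argument for the central limit theorem is modeled on \cite{MS}.

Section \ref{sec_prel} contains the notation and assumptions. The threshold and the stable regime are treated in Section \ref{sec_stable}, and the other two regimes in Section \ref{sec_unstable}. Section \ref{sec_app} gives the applications and Section \ref{sec_proofs} the proofs.

\section{Preliminaries and model assumptions}\label{sec_prel}

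We write $|\cdot|$ for the norm of a vector and $\|\cdot\|$ for the operator norm. Throughout, $\cA$ is a separable unital $C^*$-algebra with a faithful tracial state $\tau$. We put $\|y\|_2=\tau(y^*y)^{1/2}$ and let $H=L^2(\cA)$ be the completion of $\cA$ in this norm. Left multiplication represents $\cA$ isometrically on $H$.

Unital subalgebras $\cA_1,\cA_2$ are \emph{free} if every alternating product of their trace zero elements has trace zero. Such a product is called a reduced word. An element $x$ \emph{has no eigenvalues} if, for each $\zeta\in\C$, the spectral distribution of $(x-\zeta)^*(x-\zeta)$ has no atom at $0$. Equivalently, $x-\zeta$ is always injective on $H$. Since $\tau$ is a trace, $x^*$ then has no eigenvalues either.

A $*$-polynomial is a noncommutative polynomial in some variables and their adjoints. Tuples $Z_n$ of $n\times n$ matrices \emph{converge strongly} \cite{HT} to a tuple $z$ in $\cA$ if
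\[
n^{-1}\Tr R(Z_n)\to\tau(R(z))\quad\text{and}\quad\|R(Z_n)\|\to\|R(z)\|\quad\text{for every $*$-polynomial }R.
\]
The dimension $n$ may run through a subsequence.

\begin{Assumption}\label{as1}
$X$ is an irreducible continuous-time Markov chain on a finite set $S$, $|S|\ge2$, with stationary distribution $\pi$.
\end{Assumption}

Under $P$ the chain is stationary and indexed by $\R$. Under $P_i$ it starts from $i$.

\begin{Assumption}\label{as2}
The real $n\times n$ matrices $A_n(i),B_n(i)$ satisfy the following.
\begin{enumerate}[(a)]
\item $(A_n(i),B_n(i))_{i\in S}$ converges strongly to $(a(i),b(i))_{i\in S}$ in $\cA$, and each $b(i)$ is invertible.
\item (Rapid decay) There is $C$ such that $\|R(a)\|\le C(1+d)^C\|R(a)\|_2$ for all $*$-polynomials $R$ of degree $d$.
\item (Freeness) $\cA$ is generated by two free $C^*$-subalgebras $\cA_1,\cA_2$. The unital algebra generated by the $a(i)$, without adjoints, contains an element $x_1\in\cA_1$ with no eigenvalues and a non-scalar element $x_2\in\cA_2$.
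\end{enumerate}
\end{Assumption}

Random matrices are always taken independent of $(X,W)$, and we condition on them.

\begin{remark}\label{examples}
Strong convergence to a free semicircular family holds for independent Wigner matrices with finite fourth moment \cite{And} and for many sparse matrices \cite{BBH,BH}. Uniform permutation matrices, restricted to vectors with zero sum, converge strongly in probability to the generators of a free group \cite{BC}. Condition (b) holds whenever the $a(i)$ are $*$-polynomials in free semicircular elements \cite{Boz} or in free group generators \cite{Haa}. A non-constant polynomial in free semicircular elements has no eigenvalues \cite{SS}. Thus (b) and (c) hold if the drifts are polynomials in independent Wigner matrices and two regimes use non-constant polynomials in disjoint sets of them. One may always take $B_n(i)=I$.
\end{remark}

The propagators $\Phi_n(s,t)$ and $\phi(s,t)\in\cA$ equal the identity at $t=s$ and solve
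\[
\partial_t\Phi_n(s,t)=-A_n(X_t)\Phi_n(s,t),\qquad\partial_t\phi(s,t)=-a(X_t)\phi(s,t).
\]
For $p>0$ define
\begin{align}
\lambda_n&=\lim_{t\to\infty}\tfrac1t\log\|\Phi_n(0,t)\|=\inf_{t>0}\tfrac1tE\log\|\Phi_n(0,t)\|,\label{lam}\\
\Lambda_n(p)&=\lim_{t\to\infty}\tfrac1t\log E\|\Phi_n(0,t)\|^p=\inf_{t>0}\tfrac1t\log\max_iE_i\|\Phi_n(0,t)\|^p.\label{Lam}
\end{align}
The first limit exists a.s.\ and in $L^1$ by Kingman's theorem, and the second by submultiplicativity. Define $\lambda$ and $\Lambda(p)$ in the same way from $\phi$. If the drift were scalar, $\lambda$ would equal $-E_\pi a$.

\section{The threshold and the stable regime}\label{sec_stable}

\begin{Theorem}\label{T1}
Suppose Assumptions \ref{as1} and \ref{as2} hold.
\begin{enumerate}[(a)]
\item $\lambda_n\to\lambda$, and $\Lambda_n(p)\to\Lambda(p)$ for every $p>0$.
\item For all unit vectors $v_n\in\R^n$ and all times $t_n\to\infty$, $t_n^{-1}\log|\Phi_n(0,t_n)v_n|\to\lambda$ in $L^1$.
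\item The limits defining $\lambda$ and $\Lambda(p)$ are unchanged if $\|\phi(0,t)\|$ is replaced by $\|\phi(0,t)\|_2$. Moreover,
\[
\Big|\lambda-\frac1TE\log\|\phi(0,T)\|_2\Big|\le C\,\frac{\log^2T}{T},\qquad T\ge2.
\]
\end{enumerate}
\end{Theorem}

In particular the threshold is universal: it depends only on the chain and on the limiting mixed moments of the drift matrices.

\begin{remark}\label{counter}
Assumption \ref{as2}(c) cannot be omitted. Let $J_ne_k=\omega(k/n)e_{k+1}$, where $\omega(x)=\min(2x,2-2x)^{1/2}$. This nilpotent matrix is the cyclic shift times a continuous function of $\operatorname{diag}(e^{2\pi\mathrm ik/n})$. These two unitaries converge strongly to the coordinates of the torus. So $J_n$ converges strongly to a normal element distributed uniformly on the unit disc, for which rapid decay is the classical Nikolskii inequality. With $A_n(i)=\frac12I-J_n$ for every $i$ we get $\lambda_n=-\frac12$ for all $n$, whereas $\lambda=\frac12$.
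\end{remark}

When $\lambda<0$, put
\[
V=\int_{-\infty}^0\|\phi(s,0)b(X_s)\|_2^2\,ds,\qquad\nu=\sup\{p>0:\Lambda(p)<0\}.
\]

\begin{Theorem}\label{T2}
Suppose Assumptions \ref{as1} and \ref{as2} hold and $\lambda<0$. Then for all large $n$ the law of $(Y_t,X_t)$ converges, from every initial state, to a unique stationary law $\mathcal L(Y_\infty,X_\infty)$. As $n\to\infty$ the following hold.
\begin{enumerate}[(a)]
\item Let the initial regime be fixed, let $|Y_0|=O(\sqrt n)$, and let $t_n\to\infty$, the value $t_n=\infty$ being allowed. Let $\theta_n$ be an independent uniform unit vector. Then
\[
\Big(\tfrac1n|Y_{t_n}|^2,\ \langle\theta_n,Y_{t_n}\rangle,\ X_{t_n}\Big)\dto\big(V,\ \sqrt V N,\ X_0\big),
\]
where on the right $X$ is stationary and $N\sim\normal(0,1)$ is independent of $X$.
\item We have $\nu\in(0,\infty]$ and
\[
\sup\{p\ge0:E|Y_\infty|^p<\infty\}\to\nu=\sup\{p\ge0:EV^{p/2}<\infty\}.
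\]
\end{enumerate}
\end{Theorem}

Thus a typical coordinate is a scale mixture of Gaussians. For scalar $a,b$ the formula for $V$ reduces to the mixing variable in \cite{LP}.

\section{Transient and critical regimes}\label{sec_unstable}

For fixed $t$ and $Y_0=0$, the proof of Theorem \ref{T2}(a) shows that $|Y_t|^2/n$ converges in probability to
\[
V_t=\int_0^t\|\phi(s,t)b(X_s)\|_2^2\,ds,
\]
whatever the sign of $\lambda$.

\begin{Theorem}\label{T3}
Suppose Assumptions \ref{as1} and \ref{as2} hold, and let $N\sim\normal(0,1)$. There is $\sigma\ge0$ such that $(\log\|\phi(0,t)\|-\lambda t)/\sqrt t\dto\sigma N$, and the following hold as $t\to\infty$.
\begin{enumerate}[(a)]
\item (\textbf{Transient regime}) If $\lambda>0$, then for all large $n$ and every initial state, $t^{-1}\log|Y_t|\to\lambda_n>0$ a.s.
\item (\textbf{Transient fluctuations}) If $\lambda>0$, then $(\frac12\log V_t-\lambda t)/\sqrt t\dto\sigma N$.
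\item (\textbf{Critical regime}) If $\lambda=0$, then $\frac12\log V_t/\sqrt t\dto\sigma|N|$.
\end{enumerate}
\end{Theorem}

\begin{remark}
Parts (b) and (c) take $n\to\infty$ first. When $\lambda=0$ the assumptions cannot determine the behavior for finite $n$, because adding $\varepsilon_nI$ to the drifts, with $\varepsilon_n\to0$, can give $\lambda_n$ either sign.
\end{remark}

\section{Applications}\label{sec_app}

\subsection{May's model of a complex system}

Fix a $\Delta_n$-regular graph on $n$ vertices with $\Delta_n/\log^3n\to\infty$, for instance the complete graph. Let $Z_{n,1},\dots,Z_{n,k}$, $k\ge2$, be independent matrices. Their entries are independent $\normal(0,1/\Delta_n)$ variables at ordered pairs of neighbors, and zero elsewhere. Let $\mu:S\to\R$, and let the values of $f:S\to\R^k$ span $\R^k$. Put
\begin{equation}\label{may}
A_n(i)=\mu(i)I-\sum_{l=1}^kf_l(i)Z_{n,l},\qquad B_n(i)=I.
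\end{equation}
Here $\mu(i)$ is the damping in regime $i$, and $\langle f(i),f(j)\rangle/\Delta_n$ is the covariance of an interaction coefficient in regimes $i$ and $j$. Let $K$ solve
\begin{equation}\label{goursat}
K(s,t)=1+\int_0^s\!\!\int_0^t\langle f(X_u),f(X_v)\rangle K(u,v)\,dv\,du.
\end{equation}
This is the signature kernel of the path $t\mapsto\int_0^tf(X_s)ds$; see \cite{Sal,MLS,CT}.

\begin{Proposition}\label{P1}
Consider \eqref{may} under Assumption \ref{as1}.
\begin{enumerate}[(a)]
\item The limit $\gamma=\lim_{t\to\infty}(2t)^{-1}\log K(t,t)$ exists a.s.\ and is constant. For almost every realization of the matrices, $\lambda_n\to\gamma-E_\pi\mu$. Hence, for all large $n$, \eqref{model} is ergodic if $E_\pi\mu>\gamma$ and transient if $E_\pi\mu<\gamma$.
\item $|E_\pi f|\le\gamma<E_\pi|f|$.
\item If all jump rates are multiplied by $\beta$, then $\gamma\to|E_\pi f|$ as $\beta\to\infty$. If $\langle f(i),f(j)\rangle\ge0$ for all $i,j$, then $\gamma\to E_\pi|f|$ as $\beta\to0$.
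\end{enumerate}
\end{Proposition}

On the complete graph, regime $i$ alone has May's threshold $\mu(i)=|f(i)|$. Suppose that $\mu$ is constant and $|f(i)|=g$ for all $i$. For every choice of jump rates, (b) gives a nonempty interval $\gamma<\mu<g$ in which each regime is unstable and the switching system is stable. This proves, for finitely many regimes, the stabilization by temporal variation that \cite{Fer} predicts for refreshed interactions.

\subsection{Consensus on switching networks}

Fix $k\ge2$, and let $\Pi_{i,l}$, $i\in S$, $1\le l\le k$, be independent uniform permutation matrices of size $n+1$. The random $2k$-regular graph of regime $i$ has Laplacian $\sum_l(2I-\Pi_{i,l}-\Pi_{i,l}^{\top})$. Let $A_n(i)$ be its restriction to vectors with zero sum. Then $-\lambda_n$ is the almost sure exponential rate at which agents who average over their current neighbors reach consensus.

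Consider also the walk on the free group with generators $g_{i,l}$ that starts at the identity and, in regime $i$, is multiplied on the left by each $g_{i,l}^{\pm1}$ at rate one. Let $p_t$ be its conditional law given $X$.

\begin{Proposition}\label{P2}
Under Assumption \ref{as1}, $\lambda_n$ converges in probability to the a.s.\ constant limit
\[
\lim_{t\to\infty}\frac1{2t}\log\sum_gp_t(g)^2 .
\]
\end{Proposition}

So the consensus rate is given by the probability that two walkers on the infinite tree, driven by the same environment, occupy the same site. The corresponding statement for one regime is Friedman's theorem \cite{Fri} together with the Alon-Boppana bound.

\section{Proofs}\label{sec_proofs}

Fix $M\ge1$ bounding the norms of all $A_n(i),B_n(i),a(i),b(i)$. A propagator over an interval of length $t$, and its inverse, have norm at most $e^{Mt}$. The positive constants $c,C$ may change from line to line. Unless indicated they depend only on the chain, on $(a,b)$ and on $M$. For a word $w=(i_1,\dots,i_m)$ over $S$ and a family $D=(D(i))_{i\in S}$, write $|w|=m$ and $D_w=D(i_1)\cdots D(i_m)$, with $D_\emptyset=1$.

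\subsection{Proof of Theorem \ref{T1}}

Let $(D,\Psi)$ stand for $(a,\phi)$ or $(A_n,\Phi_n)$. Iterating the differential equation gives $\Psi(0,t)=\sum_wc_wD_w$. The coefficients depend only on $t$ and the path of $X$, and $\sum_{|w|=m}|c_w|=t^m/m!$. If $R$ is the part of this series of degree at most $d$, then
\begin{equation}\label{dyson}
\|\Psi(0,t)-R(D)\|\le\sum_{m>d}\frac{(Mt)^m}{m!}\le e^{eMt-d}.
\end{equation}
Strong convergence is uniform on bounded sets of polynomials of bounded degree, by equicontinuity. Hence, for fixed $T$,
\begin{equation}\label{fixedT}
\log\|\Phi_n(0,T)\|\to\log\|\phi(0,T)\|\quad\text{uniformly over the paths of }X.
\end{equation}
By \eqref{lam} and \eqref{Lam}, it follows that $\limsup\lambda_n\le\lambda$ and $\limsup\Lambda_n(p)\le\Lambda(p)$.

We record a pathwise version. Given $\varepsilon>0$, choose $T$ with $E\log\|\phi(0,T)\|\le(\lambda+\varepsilon/3)T$. Cut time into blocks of length $T$, and apply \eqref{fixedT} and the ergodic theorem in both time directions. This gives $n_1$ and an a.s.\ finite $\Xi$ such that, for $\Psi=\phi$ and all $\Psi=\Phi_n$ with $n\ge n_1$,
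\begin{equation}\label{upper}
\log\|\Psi(s,t)\|\le\lambda(t-s)+\varepsilon(|s|+|t|)+\Xi,\qquad s\le t.
\end{equation}
For a fixed $n$ the same argument gives \eqref{upper} with $\lambda_n$ in place of $\lambda$.

The lower bounds come from the following lemma.

\begin{Lemma}\label{growth}
There is $C$ such that for each $T\ge2$ there is $n_0(T)$ with the following property. Let $\Psi=\phi$, acting on $H$, or $\Psi=\Phi_n$ with $n\ge n_0(T)$. For all $i\in S$, $t\in[0,T]$, $p>0$ and all unit vectors $v$,
\begin{gather}
P_i\big[\,|\Psi(0,t)v|<e^{-C\log^2T}\|\Psi(0,t)\|\,\big]\le T^{-4},\label{g1}\\
E_i|\Psi(0,t)v|^p\ge\tfrac14e^{-Cp\log^2T}\min_jE_j\|\Psi(0,t)\|^p.\label{g2}
\end{gather}
Moreover, for every path of $X$,
\begin{equation}\label{g3}
\|\phi(0,t)\|_2\le\|\phi(0,t)\|\le T^C\|\phi(0,t)\|_2.
\end{equation}
\end{Lemma}

Since $\log\|\Psi(0,T)\|-\log|\Psi(0,T)v|\le2MT$, \eqref{g1} implies
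\[
E_i\log|\Psi(0,T)v|\ge E_i\log\|\Psi(0,T)\|-C\log^2T .
\]
Condition on the past at each time $jT$, and apply this to the direction of $\Psi(0,jT)v$. Summing over $j<k$ and using stationarity gives
\begin{equation}\label{lower}
E\log|\Psi(0,kT)v|\ge k\big(E\log\|\Psi(0,T)\|-C\log^2T\big).
\end{equation}
Take $\Psi=\Phi_n$, divide by $kT$, and let $k\to\infty$ and then $n\to\infty$. By \eqref{fixedT}, $\liminf\lambda_n\ge\lambda-CT^{-1}\log^2T$. As $T$ is arbitrary, $\lambda_n\to\lambda$.

Next, $\|\Psi(1,T+1)\|\le e^{2M}\|\Psi(0,T)\|$ and $\min_{i,j}P_i[X_1=j]>0$. Therefore $\min_jE_j\|\Psi(0,T)\|^p\ge ce^{-2Mp}\max_jE_j\|\Psi(0,T)\|^p$. Iterating \eqref{g2} by the Markov property gives, for $n\ge n_0(T)$,
\[
\Lambda_n(p)\ge\frac1T\log\max_jE_j\|\Phi_n(0,T)\|^p-C(1+p)\frac{\log^2T}{T}.
\]
Letting $n\to\infty$ and then $T\to\infty$ completes the proof of (a).

The variables in (b) are bounded by $M$ in absolute value. Their upper limit is a.s.\ at most $\lambda$ by \eqref{upper}. The lower limit of their expectations is at least $\lambda$ by \eqref{lower}. This proves (b). Finally, \eqref{lower} with $\Psi=\phi$ yields
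\begin{equation}\label{mean}
0\le E\log\|\phi(0,T)\|-\lambda T\le C\log^2T,\qquad T\ge2,
\end{equation}
and (c) follows from \eqref{g3}.\hfill$\square$

\subsection{Proof of Lemma \ref{growth}}

We use two further lemmas. The first says that a word of logarithmic length moves any vector into a direction that a given polynomial stretches almost maximally. The second lets the random holding times do the work of this word.

\begin{Lemma}\label{trans}
There is $C$ such that, for every $d\ge2$ and every $*$-polynomial $y=R(a)$ of degree at most $d$,
\[
\sum_{|w|\le C\log d}a_w^*\,y^*y\,a_w\ \ge\ d^{-C}\|y\|^2\,1 .
\]
\end{Lemma}

\begin{Lemma}\label{cartan}
Let $g$ be an entire function on $\C^L$ with $|g(z)|\le e^{M|z|_1}$, where $|z|_1=\sum_l|z_l|$. Suppose that $|g|\ge e^{-L}$ at some point of the closed unit polydisc. Let $\eta=(\eta_1,\dots,\eta_L)$ have independent exponential coordinates, whose rates are holding rates of $X$. Then, with probability at least $1-e^{-L}$,
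\[
|\eta|_1\le CL\quad\text{and}\quad|g(\eta)|\ge e^{-CL^2}.
\]
\end{Lemma}

\noindent\textbf{Step 1: a good word exists.} Let $d=\lceil C_1T\rceil$ with $C_1\ge2(e+1)M$, and let $R$ be as in \eqref{dyson}. Then
\[
\|\Psi(0,t)-R(D)\|\le e^{-d/2}e^{-MT},\qquad\Psi(0,t)^*\Psi(0,t)\ge e^{-2MT}.
\]
Together with rapid decay, these give \eqref{g3}.

Under strong convergence the smallest eigenvalue of a self-adjoint polynomial converges to the bottom of the limiting spectrum, as one sees by subtracting it from a large constant. For fixed $T$, the polynomials $R$ range over a bounded set on which $\|R(a)\|\ge\frac12e^{-MT}$. So for $n\ge n_0(T)$ the inequality of Lemma \ref{trans} holds for all these $R$ with $A_n$ in place of $a$, up to a factor $\frac12$. The number of words in that sum and the norms $\|D_w\|$ are at most $d^C$. Hence, for every unit vector $v$,
\[
\max_{|w|\le C\log d}|\Psi(0,t)D_wv|\ge\big(d^{-C}-d^Ce^{-d/2}\big)\|\Psi(0,t)\|,
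\]
with constants that do not depend on $C_1$. Fixing $C_1$ large, we obtain $C_2$ such that, for every path, every $t\le T$ and every unit vector $v$,
\begin{equation}\label{word}
\max_{|w|\le C_2\log T}|\Psi(0,t)D_wv|\ge T^{-C_2}\|\Psi(0,t)\|.
\end{equation}

\noindent\textbf{Step 2: the environment finds it.} Let $J_1=i,J_2,\dots$ be the successive states of $X$, and let $\eta_1,\eta_2,\dots$ be the holding times. Put $L=\lceil C_3\log T\rceil$. Let $G$ be the event that every word of length at most $C_2\log T$ is a subsequence of $(J_L,\dots,J_1)$.

There is $L_0$ such that a block of $L_0$ steps visits all states with conditional probability at least $\frac12$. The event $G$ occurs as soon as $\lceil C_2\log T\rceil$ disjoint blocks do so. By a binomial tail bound we can therefore fix $C_3$ such that
\[
P_i[G^c]\le\tfrac12T^{-4},\qquad e^{-L}\le\min\big(T^{-C_2},\tfrac12T^{-4}\big).
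\]

Let $\rho=\eta_1+\dots+\eta_L$ and $\Psi'=\Psi(\rho,\rho+t)$. Condition on $J_1,\dots,J_L$ and on $(X_{\rho+s})_{s\ge0}$. This fixes $\Psi'$ and leaves $\eta_1,\dots,\eta_L$ independent and exponential. The vector valued entire function
\[
F(z)=\|\Psi'\|^{-1}\,\Psi'e^{-z_LD(J_L)}\cdots e^{-z_1D(J_1)}v
\]
satisfies $|F(z)|\le e^{M|z|_1}$. Choose $w$ by applying \eqref{word} to $\Psi'$. On $G$, the vector $\pm\Psi'D_wv/\|\Psi'\|$ is the Taylor coefficient of a square-free monomial in $F$. By Cauchy's estimate, $|F|\ge T^{-C_2}\ge e^{-L}$ somewhere in the unit polydisc.

Apply Lemma \ref{cartan} to the component of $F$ in the direction of that value. On $G$, with conditional probability at least $1-e^{-L}$, we get $\rho\le CL$ and
\[
|\Psi(0,t)v|\ge e^{-M\rho}|\Psi(0,\rho+t)v|=e^{-M\rho}\,|F(\eta)|\,\|\Psi'\|\ge e^{-CL^2}\|\Psi'\|.
\]
Since $\|\Psi'\|\ge e^{-2M\rho}\|\Psi(0,t)\|$, this proves \eqref{g1}. It also proves \eqref{g2}, because the strong Markov property gives $E_i[1_G\|\Psi'\|^p]\ge P_i[G]\min_jE_j\|\Psi(0,t)\|^p$.\hfill$\square$

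\subsection{Proof of Lemma \ref{trans}}

\noindent\textbf{Step 1: a spectral gap.} As $x_1$ has no eigenvalues, $1,x_1,x_1^2$ are linearly independent. Choose orthonormal trace zero elements $u_1,u_2$ in their span. Let $u_0$ be $x_2-\tau(x_2)$, normalized in $H$. Put $U_1=\{u_1,u_2\}$, $U_2=\{u_0\}$ and $k_j=|U_j|$. The maps
\[
\cE_j(y)=\frac1{k_j}\sum_{u\in U_j}u^*yu,\qquad j=1,2,
\]
extend to bounded operators on $H$.

Let $H_j^\circ=L^2(\cA_j)\ominus\C1$. By freeness, $H$ is the orthogonal sum of $\C1$ and the alternating tensor products of $H_1^\circ$ and $H_2^\circ$. Let $H_{jk}$ be the closed span of the reduced words that begin in $\cA_j$ and end in $\cA_k$. With $j'=3-j$, consider the two ordered decompositions of $H$ given by
\[
(H^j_1,\dots,H^j_5)=(H_{jj},\ H_{jj'},\ H_{j'j},\ \C1,\ H_{j'j'}),\qquad j=1,2.
\]
We claim that $\cE_j$ maps $H^j_l$ into $\bigoplus_{m\ge l}H^{j'}_m$. We also claim that its diagonal block $H^j_l\to H^{j'}_l$ is the identity for $l=4$ and has norm at most $k_j^{-1/2}$ otherwise. In the verification $y\in H_{j'j'}$ and $\xi,\xi'\in H_j^\circ$. Both $\{u\}$ and $\{u^*\}$, $u\in U_j$, are orthonormal families.
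\begin{itemize}
\item $l=5$. The words $u^*yu$ are reduced, mutually orthogonal and of norm $\|y\|_2$. They lie in $H_{jj}=H^{j'}_5$. The block has norm $k_j^{-1/2}$.
\item $l=4$. We have $\cE_j(1)-1\in H_j^\circ\subset H^{j'}_5$.
\item $l=3$. Here $H_{j'j}=H_{j'j'}\otimes H_j^\circ$, and $u^*y\xi u-\tau(\xi u)u^*y\in H_{jj}$. So the diagonal block is $y\otimes\xi\mapsto k_j^{-1}\sum_u\tau(\xi u)\,u^*\otimes y\in H_{jj'}$. Its norm is at most $k_j^{-1}$ by Bessel's inequality.
\item $l=2$. This is the mirror image of the case $l=3$.
\item $l=1$. Here $H_{jj}=H_j^\circ\oplus(H_j^\circ\otimes H_{j'j'}\otimes H_j^\circ)$. The block into $H_{j'j'}$ vanishes on the first summand. On the second it is $\xi\otimes y\otimes\xi'\mapsto k_j^{-1}\sum_u\tau(u^*\xi)\tau(\xi'u)\,y$. This is the contraction with the vector $k_j^{-1}\sum_uu\otimes u^*$, whose norm is $k_j^{-1/2}$.
\end{itemize}

Hence $\cE=\cE_1\cE_2$ is block triangular for $(H_1^2,\dots,H_5^2)$. Write $\cE=\cD+\cN$, with $\cD$ block diagonal and $\cN$ strictly triangular. One block of $\cD$ is the number $1$, and the others have norm at most $2^{-1/2}<\frac34$. Consider the expansion
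\[
(\zeta-\cE)^{-1}=\sum_{m=0}^4\big((\zeta-\cD)^{-1}\cN\big)^m(\zeta-\cD)^{-1}.
\]
Each nonzero product of blocks in it passes through the one-dimensional block at most once. So in $|\zeta|\ge\frac34$ the only singularity is a simple pole at $1$, with residue of rank one. By contour integration, $\cE^r$ converges to a rank one operator on $H$ at rate $(3/4)^r$. Thus $\cF_r=\cE_2\cE^r$ converges at the same rate to an operator $\cF$ of rank at most one. Explicitly,
\[
\cF_r(y)=2^{-r}\sum_{q\in\mathcal W_r}q^*yq,\qquad
\mathcal W_r=\{u_0u_{l_1}u_0\cdots u_{l_r}u_0:\ l_1,\dots,l_r\in\{1,2\}\}.
\]
Applying $\cF_r$ and its Hilbert space adjoint to $1$ gives the limits in $H$
\[
h=\lim_r2^{-r}\sum_{q\in\mathcal W_r}q^*q,\qquad h'=\lim_r2^{-r}\sum_{q\in\mathcal W_r}qq^*.
\]
Each $q$ is a reduced word with $\|q\|_2=1$, so $\tau(h)=1$. Since $\tau(\cF y)=\tau(h'y)$, it follows that $\cF y=\tau(h'y)h$.

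Let $y$ be a $*$-polynomial of degree at most $d$. Then $\cF_{r+1}y-\cF_ry$ has degree at most $d+C(r+1)$, and its norm in $H$ is at most $C(3/4)^r\|y\|$. Rapid decay and summation over $r$ give
\begin{equation}\label{mix}
\|\cF_r(y)-\tau(h'y)h\|\le Cd^C(4/5)^r\|y\|.
\end{equation}
For the same reason the limits defining $h$ and $h'$ hold in operator norm. In particular $h,h'$ are positive elements of $\cA$.

\medskip\noindent\textbf{Step 2: nondegeneracy.} We show that there are $m_0$ and $c>0$ with
\begin{equation}\label{nondeg}
\sum_{k=0}^{m_0}(x_1^k)^*\,h\,x_1^k\ge c1,\qquad\sum_{k=0}^{m_0}x_1^k\,h'\,(x_1^k)^*\ge c1.
\end{equation}
Let $Q$ be the projection onto $H_{11}\oplus H_{12}$. Every $q\in\mathcal W_r$ ends in $\cA_2$, so it acts isometrically on $QH$. Therefore
\begin{equation}\label{iso}
|h^{1/2}v|=|v|,\qquad v\in QH.
\end{equation}

Suppose that the first inequality in \eqref{nondeg} fails for all $m_0$ and $c$. Then there are unit vectors $v_m$ with $h^{1/2}x_1^kv_m\to0$ for every $k$. In the Banach space $\ell^\infty(H)/c_0(H)$, the common kernel of the operators $h^{1/2}x_1^k$, $k\ge0$, is then a nonzero closed subspace. It is invariant under $x_1$. The restriction of $x_1$ to it has an approximate eigenvalue $\zeta$, namely any boundary point of its spectrum. Selecting coordinates of the approximate eigenvectors, we find new unit vectors $v_m\in H$ with
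\begin{equation}\label{approx}
(x_1-\zeta)v_m\to0,\qquad h^{1/2}v_m\to0.
\end{equation}

Identify $H$ with $L^2(\cA_1)\otimes(1-Q)H$. Then $x_1$ acts on the first factor, and $1-Q$ is the projection onto $\C1$ in that factor. Let $e_\varepsilon$ be the spectral projection of $|x_1-\zeta|$ for $[0,\varepsilon]$. Splitting $v=e_\varepsilon v+(1-e_\varepsilon)v$ gives
\[
|(1-Q)v|\le\tau(e_\varepsilon)^{1/2}|v|+\varepsilon^{-1}|(x_1-\zeta)v|.
\]
Since $x_1$ has no eigenvalues, $\tau(e_\varepsilon)\to0$ as $\varepsilon\to0$. So $(1-Q)v_m\to0$, and \eqref{iso} gives $|h^{1/2}v_m|\to1$. This contradicts \eqref{approx}. The second inequality in \eqref{nondeg} follows in the same way from $x_1^*$ and the words $q^*$, which also end in $\cA_2$.

\medskip\noindent\textbf{Step 3: conclusion.} Let $y$ have degree at most $d$ and $\|y\|=1$. Put $y_1=\sum_{k\le m_0}(x_1^k)^*y^*yx_1^k$. By \eqref{nondeg} and rapid decay, $\tau(h'y_1)\ge c\|y\|_2^2\ge cd^{-C}$. By \eqref{mix} and \eqref{nondeg},
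\[
\sum_{k\le m_0}(x_1^k)^*\cF_r(y_1)x_1^k\ge\big(cd^{-C}-Cd^C(4/5)^r\big)1.
\]
Take $r=\lceil C'\log d\rceil$, with $C'$ so large that the subtracted term is at most half of the first. The left side equals $2^{-r}\sum_gg^*y^*yg$, where $g$ runs through the elements $x_1^kqx_1^{k'}$ with $q\in\mathcal W_r$ and $k,k'\le m_0$.

By Assumption \ref{as2}(c), each $g$ is a linear combination of monomials $a_w$ with $|w|\le Cr$. The absolute values of the coefficients sum to at most $e^{Cr}$. Hence $|ygv|\le e^{Cr}\max_{|w|\le Cr}|ya_wv|$ for every $v\in H$, and the lemma follows.\hfill$\square$

\subsection{Proof of Lemma \ref{cartan}}

We use Cartan's estimate \cite[Chapter I, Theorem 11]{Lev}. Let $\psi$ be holomorphic on $|\zeta|\le2eR$ with $\psi(0)=1$, and let $0<\epsilon\le3e/2$. Then on $|\zeta|\le R$, outside discs whose radii sum to at most $4\epsilon R$,
\[
\log|\psi(\zeta)|\ge-\Big(2+\log\frac{3e}{2\epsilon}\Big)\log\max_{|\zeta'|=2eR}|\psi(\zeta')|.
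\]
Take $R=2$ and move the center to $\zeta_0$. We find that if $\psi$ is entire, $|\psi|\le e^\Gamma$ on $|\zeta|\le12$, and $|\psi(\zeta_0)|\ge e^{-\Gamma}$ for some $|\zeta_0|\le1$, then
\begin{equation}\label{onedim}
\operatorname{Leb}\{s\in[0,1]:|\psi(s)|<e^{-\kappa\Gamma}\}\le C_0e^{-\kappa/2},\qquad\kappa>0,
\end{equation}
with an absolute constant $C_0$.

Let $x+\mathrm iy$ be a point of the polydisc where $|g|\ge e^{-L}$. Apply \eqref{onedim} to $\psi(\zeta)=g(x+\zeta y)$, with $\zeta_0=\mathrm i$ and $\Gamma=13ML$. This yields a real point $t^0$ with $|t^0|_1\le2L$ and $|g(t^0)|\ge e^{-CL}$.

By Chernoff's bound, fix $C_1$ with $P[|\eta|_1>C_1L]\le\frac12e^{-L}$. The ball
\[
\mathcal B=\{t\in\R^L:|t-t^0|_1\le(C_1+2)L\}
\]
contains $\{|t|_1\le C_1L\}$ and has volume $(2(C_1+2)L)^L/L!\le e^{CL}$. For each $t\in\partial\mathcal B$, apply \eqref{onedim} to $\psi(\zeta)=g(t^0+\zeta(t-t^0))$, with $\zeta_0=0$ and $\Gamma=CL$. Under the uniform law on $\mathcal B$, the radial variable is independent of the direction and has density $Ls^{L-1}\le L$. The density of $\eta$ is at most $e^{CL}$. Therefore
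\[
P\big[\eta\in\mathcal B,\ |g(\eta)|<e^{-C\kappa L}\big]\le e^{CL}\,LC_0e^{-\kappa/2}.
\]
This is at most $\frac12e^{-L}$ when $\kappa$ is a large constant multiple of $L$.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

Use \eqref{upper} with $\varepsilon=|\lambda|/2$, and let $n\ge n_1$. With a two-sided Brownian motion, $\bar Y_t=\int_{-\infty}^t\Phi_n(s,t)B_n(X_s)dW_s$ is a stationary solution. Given $X$, the vector $\bar Y_0$ is centered Gaussian with covariance
\[
\Sigma_n=\int_{-\infty}^0\Phi_n(s,0)B_n(X_s)B_n(X_s)^\top\Phi_n(s,0)^\top ds,\qquad\sup_{n\ge n_1}\|\Sigma_n\|<\infty\ \text{ a.s.}
\]

Let a second chain start from the given regime. Run it independently until it meets $X$, at a time $\rho<\infty$, and let it follow $X$ afterwards. Let $Y$ be driven by this chain and by the same $W$. Then
\[
Y_t-\bar Y_t=\Phi_n(\rho,t)(Y_\rho-\bar Y_\rho),\qquad t\ge\rho.
\]
By \eqref{upper}, $\sup_{n\ge n_1}\|\Phi_n(\rho,t)\|\to0$ a.s. This proves convergence to the stationary law and its uniqueness.

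(a) Given the two chains, the mean of $|Y_\rho-\bar Y_\rho|^2/n$ is a.s.\ bounded in $n$. So it suffices to treat $\bar Y_0$. By \eqref{dyson}, convergence of traces and dominated convergence, $n^{-1}\Tr\Sigma_n\to V$ a.s. The conditional variance of $|\bar Y_0|^2/n$ is at most $2\|\Sigma_n\|^2/n$. Hence $|\bar Y_0|^2/n\to V$ in probability. Finally, $\sqrt n\langle\theta_n,\bar Y_0\rangle/|\bar Y_0|$ is independent of $(\bar Y_0,X_0)$ and converges in law to $N$.

(b) For large $T$ we have $\max_iE_i\log\|\phi(0,T)\|<0$. As the logarithm is bounded, $\max_iE_i\|\phi(0,T)\|^p<1$ for small $p>0$. Thus $\nu>0$. The function $\Lambda$ is finite and convex with $\Lambda(0)=0$. It is therefore negative on $(0,\nu)$ and positive on $(\nu,\infty)$.

Given $X$, the $p$th moment of $|\bar Y_0|$ is comparable to $(\Tr\Sigma_n)^{p/2}$. For large $n$ we have $B_n(i)B_n(i)^\top\ge cI$. Splitting the integral into unit intervals then gives
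\[
c\sup_{k\ge0}\|\Phi_n(-k,0)\|\le(\Tr\Sigma_n)^{1/2}\le C\sqrt n\sum_{k\ge0}\|\Phi_n(-k,0)\|.
\]
So $E|\bar Y_0|^p$ is finite if $\Lambda_n(p)<0$ and infinite if $\Lambda_n(p)>0$. The convergence to $\nu$ now follows from Theorem \ref{T1}(a). In the same way, $\sqrt V$ lies between constant multiples of the supremum and the sum of $\|\phi(-k,0)\|_2$. Theorem \ref{T1}(c) then gives the statement about $V$.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}(a)}

By Theorem \ref{T1}, for all large $n$ we have $\lambda_n>0$ and $B_n(i)B_n(i)^\top\ge cI$. Fix such an $n$ and $\varepsilon>0$. Given $X$, the vector $Y_k$, $k\ge1$, is Gaussian. The noise on $[0,1]$ alone makes its covariance at least $c\,\Phi_n(0,k)\Phi_n(0,k)^\top$. Projecting on a direction of maximal variance gives
\[
P\big[\,|Y_k|\le e^{-\varepsilon k}\|\Phi_n(0,k)\|\ \big|\ X\big]\le Ce^{-\varepsilon k}.
\]
On the other hand, \eqref{upper} with $\lambda_n$ gives $E[|Y_k|^2\mid X]\le e^{2(\lambda_n+3\varepsilon)k}$ for all large $k$, a.s. By Markov's inequality and the Borel-Cantelli lemma, $k^{-1}\log|Y_k|\to\lambda_n$ a.s.

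For $t\in[k,k+1]$,
\[
Y_t=\Phi_n(k,t)\Big(Y_k+\int_k^t\Phi_n(k,s)^{-1}B_n(X_s)\,dW_s\Big).
\]
By Doob's inequality and the Borel-Cantelli lemma, the supremum over $t\in[k,k+1]$ of the norm of the integral is eventually at most $k$. Since $\lambda_n>0$, the limit extends to real times.\hfill$\square$

\subsection{Proof of the remaining parts of Theorem \ref{T3}}

For integers $k\le l\le m$ put $\xi(k,l)=\log\|\phi(k,l)\|-\lambda(l-k)$, and define the defect
\[
\delta(k,l,m)=\xi(k,l)+\xi(l,m)-\xi(k,m)\in[0,2M(m-l)].
\]
From a countable dense set of unit vectors, choose the first $v$ with $|\phi(k,l)v|\ge\frac12\|\phi(k,l)\|$. Condition at time $l$, and apply \eqref{g1} to the direction of $\phi(k,l)v$. For $T\ge\max(2,m-k)$ this gives
\begin{equation}\label{defect}
P[\delta(k,l,m)>C\log^2T]\le T^{-4},\qquad E\,\delta(k,l,m)^2\le C\log^4T.
\end{equation}
In particular, with probability $1-O(1/t)$, all defects within $[0,t]$ are at most $C\log^2t$.

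We claim that, for some $\sigma\ge0$ and a standard Brownian motion $\mathsf B$,
\begin{equation}\label{fclt}
\big(t^{-1/2}\xi(0,\lfloor ut\rfloor)\big)_{0\le u\le1}\dto(\sigma\mathsf B_u)_{0\le u\le1}.
\end{equation}
Let $\mathcal I_j$ be the family of intervals $[(m-1)2^j,m2^j]$, $m\ge1$. For such an interval $I$, let $\delta(I)$ be the defect at its midpoint. Fix $J$. Cut $[0,k]$ according to the binary expansion of $k$, and bisect the pieces down to length $2^J$. For $k\le t$ this gives
\begin{equation}\label{dyadic}
\xi(0,k)=\sum_{I\in\mathcal I_J,\,I\subset[0,k]}\xi(I)-\sum_{j>J}\ \sum_{I\in\mathcal I_j,\,I\subset[0,k]}\delta(I)+\varrho_k.
\end{equation}
Here $|\varrho_k|$ is bounded by $2^{J+1}M$ plus at most $1+\log_2t$ defects. So $\max_{k\le t}|\varrho_k|=o_P(\sqrt t)$. Taking expectations and using \eqref{mean} and \eqref{defect}, we see that centering all summands in \eqref{dyadic} changes the right side by only $O(2^J+\log^3t)$.

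Let $\chi_1,\chi_2,\dots$ be the centered summands at a level $j$. They are values of one function of the path on successive blocks of length $2^j$. Since $X$ mixes geometrically, $u(i)=\sum_mE_i\chi_m$ is bounded by $C(E\chi_1^2)^{1/2}$, uniformly in $j$. The variables $\chi_m+u(X_{m2^j})-u(X_{(m-1)2^j})$ are stationary ergodic martingale differences.

Hence the first sum in \eqref{dyadic}, centered and rescaled, converges to $\sigma_J\mathsf B$ for some $\sigma_J\ge0$. By Doob's inequality and \eqref{defect}, the maximum over $k\le t$ of the absolute value of the centered double sum has $L^2$ norm at most
\[
C\sqrt t\,\sum_{j>J}j^22^{-j/2}.
\]
The last sum tends to $0$ as $J\to\infty$. So $(\sigma_J)$ is a Cauchy sequence, and \eqref{fclt} holds with its limit $\sigma$. This proves the first assertion of the theorem.

The function $\log\|\phi(s,t)\|$ is $M$-Lipschitz in each variable. By \eqref{g3} and the invertibility of the $b(i)$,
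\[
\tfrac12\log V_t=\max_{0\le s\le t}\log\|\phi(s,t)\|+O(\log t).
\]
We may therefore take $t$ to be an integer. The bound on the defects gives
\[
\tfrac12\log V_t=\lambda t+\xi(0,t)+\max_{0\le k\le t}\big(-\lambda k-\xi(0,k)\big)+O_P(\log^2t).
\]
If $\lambda>0$, the maximum is a.s.\ bounded in $t$, because $\xi(0,k)=o(k)$. This gives (b). If $\lambda=0$, then by \eqref{fclt} the right side divided by $\sqrt t$ converges in law to $\sigma(\mathsf B_1-\min_{u\le1}\mathsf B_u)$. This has the law of $\sigma|N|$, which gives (c).\hfill$\square$

\subsection{Proof of Proposition \ref{P1}}

(a) We use \cite[Theorem 2.10]{BBH}. It applies to independent centered self-adjoint Gaussian matrices whose squares have mean $I$ and whose entry covariance matrices have norm $o(\log^{-3}n)$. It states that they converge strongly, a.s., to a free semicircular family.

The matrices $(Z_{n,l}+Z_{n,l}^\top)/\sqrt2$ and $(Z_{n,l}-Z_{n,l}^\top)/(\mathrm i\sqrt2)$ satisfy these conditions, with covariance norm $2/\Delta_n$. So the $Z_{n,l}$ converge strongly to free circular elements $z_1,\dots,z_k$. Since the values of $f$ span $\R^k$, the unital algebra generated by the $a(i)$ contains $z_1$ and $z_2$. By Remark \ref{examples}, Assumption \ref{as2} holds with $\cA_1=C^*(1,z_1)$ and $\cA_2=C^*(1,z_2,\dots,z_k)$.

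For $e\in\R^k$ write $z(e)=\sum_le_lz_l$. The monomials in $z_1,\dots,z_k$, without adjoints, are orthonormal. On their closed span $H_+$ we therefore have
\[
\langle z(e)v,z(e')v'\rangle=\langle e,e'\rangle\langle v,v'\rangle.
\]
Let $\psi(s,t)=e^{\int_s^t\mu(X_u)du}\phi(s,t)$ and $v_t=\psi(0,t)1\in H_+$. Then $\dot v_t=z(f(X_t))v_t$ and $\langle v_t,1\rangle=1$. Hence $\langle v_s,v_t\rangle$ solves \eqref{goursat}, whose continuous solution is unique. Thus $K(t,t)=\|\psi(0,t)\|_2^2$, and (a) follows from Theorems \ref{T1}, \ref{T2} and \ref{T3}.

(b) Let $e$ be a unit vector and $\alpha_t=\int_0^t\langle f(X_s),e\rangle ds$. The component of $v_t$ along $z(e)^m$ is $\alpha_t^m/m!$. So
\[
K(t,t)\ge\sum_{m\ge0}\frac{\alpha_t^{2m}}{(m!)^2}=I_0(2\alpha_t),
\]
where the Bessel function satisfies $\log I_0(x)\sim|x|$ as $|x|\to\infty$. Optimizing over $e$ gives $\gamma\ge|E_\pi f|$.

For the upper bound, define $r_t\in\R^k$ by $\langle e,r_t\rangle=\langle v_t,z(e)v_t\rangle/|v_t|^2$. Then $|r_t|\le1$, the function $r$ is Lipschitz with a deterministic constant, and $\frac d{dt}\log|v_t|=\langle f(X_t),r_t\rangle$. Therefore
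\[
E_\pi|f|-\gamma=\lim_{t\to\infty}\frac1t\int_0^t\big(|f(X_s)|-\langle f(X_s),r_s\rangle\big)\,ds,
\]
and the integrand is nonnegative. Choose $i,j$ with $f(i),f(j)$ linearly independent. Consider an interval of length $3\varepsilon$ in which $X$ spends time at least $\varepsilon$ in each of $i$ and $j$. It contributes at least
\[
\varepsilon\big(|f(i)|+|f(j)|-|f(i)+f(j)|-C\varepsilon\big)
\]
to the integral, which is positive for small $\varepsilon$. By the ergodic theorem, such intervals have positive frequency among the intervals $[3\varepsilon m,3\varepsilon(m+1)]$. Hence $\gamma<E_\pi|f|$.

(c) By submultiplicativity, $\gamma\le E\log\|\psi(0,1)|_{H_+}\|$. As $\beta\to\infty$, $\int_0^sf(X_u)du\to sE_\pi f$ in probability, uniformly on $[0,1]$. So $\psi(0,1)\to\exp z(E_\pi f)$ in norm, in probability. The restriction of this limit to $H_+$ has norm at most $e^{|E_\pi f|}$. Bounded convergence and (b) give the first claim.

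For the second claim, iterate \eqref{goursat} to get
\[
K(t,t)=\sum_{m\ge0}\int_{0<u_1<\dots<u_m<t}\int_{0<u_1'<\dots<u_m'<t}\prod_{l=1}^m\langle f(X_{u_l}),f(X_{u_l'})\rangle\,du'\,du.
\]
All integrands are nonnegative. Keep only the points where, for each $l$, the times $u_l$ and $u_l'$ lie on the same side of $s$. This gives $\|\psi(0,t)\|_2\ge\|\psi(0,s)\|_2\|\psi(s,t)\|_2$. Hence $\gamma\ge(2T)^{-1}E\log K(T,T)$ for every $T$. As $\beta\to0$, the right side tends to $(2T)^{-1}E_\pi\log I_0(2T|f|)$. This tends to $E_\pi|f|$ as $T\to\infty$, and (b) completes the proof.\hfill$\square$

\subsection{Proof of Proposition \ref{P2}}

By \cite{BC}, the restricted permutation matrices converge strongly in probability to the $g_{i,l}$ in the reduced $C^*$-algebra of the free group. It suffices to test countably many polynomials. So every subsequence has a further subsequence along which the convergence is almost sure.

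The limits $a(i)=\sum_l(2-g_{i,l}-g_{i,l}^{-1})$ satisfy rapid decay by \cite{Haa}. Their spectral distributions are shifted Kesten-McKay laws, which have no atoms. Fix $i\ne j$. Let $\cA_1$ be generated by the $g_{i,l}$ and $\cA_2$ by the remaining generators. Then Assumption \ref{as2} holds with $x_1=a(i)$, $x_2=a(j)$ and $B_n=I$. Finally $\phi(0,t)=\sum_gp_t(g)g$, so $\|\phi(0,t)\|_2^2=\sum_gp_t(g)^2$. The proposition follows from Theorem \ref{T1}(a) and (c).\hfill$\square$

\end{document}
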